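\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\cM{\mathcal{M}}
\def\Dgn{\Delta_{g,n}}
\def\Dw{\Delta^{\mathrm{w}}_{g,n}}
\def\Dbr{\Delta^{\mathrm{br}}_{g,n}}
\def\Dbm{\Delta^{\mathrm{bm}}_{g,n}}
\def\Dcut{\Delta^{\mathrm{cut}}_{g,n}}
\def\Dden{\Delta^{\mathrm{dense}}_{g,n}}
\def\sm{\smallsetminus}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Dense subgraphs and contractible loci]{Dense subgraphs and contractible loci in moduli spaces of tropical curves}
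\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chan, Galatius, and Payne proved that the closure of the bridge locus in the tropical moduli space $\Dgn$ is contractible. For $n\ge3$, we show that it stays contractible after adding every curve in which some subgraph of genus $h$ meets the other edges and the marked points in fewer than $2+h(n-2)/g$ vertices. The inequality is sharp when $g$ divides $n-2$: adding the cycles that attain equality produces an explicit wedge of spheres. For every $n$, we also prove contractibility of a locus of curves with two-vertex cuts. In particular, the curves that are not $3$-connected form a contractible subcomplex of $\Delta_{g,0}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Dgn$ be the moduli space of stable $n$-marked tropical curves of genus $g$ and volume $1$. Its reduced rational homology is the top weight cohomology of $\cM_{g,n}$. Chan, Galatius, and Payne study this space by exhibiting contractible subcomplexes \cite[Theorem~1.1]{CGP}. The largest of theirs is the closure $\Dbr$ of the locus of curves with a bridge, and collapsing it reveals the homotopy type of $\Delta_{1,n}$. Allcock, Corey, and Payne enlarged it to the contractible subcomplex $\Dbm$, which also contains all curves with multiple edges \cite[Theorem~6.1]{ACP}.

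In this article we go beyond these loci in two ways.
\begin{enumerate}
\item For $n\ge3$, we allow cuts of any size, subject to a linear inequality. In particular, we allow cycles whose length grows linearly with $n$.
\item For all $n$, we allow cuts of size two, with no restriction to genus one on the side that is cut off.
\end{enumerate}

A \emph{subgraph} $H$ of a marked graph $G$ is a set of edges, together with their endpoints. Its \emph{genus} is the first Betti number $b_1(H)$. Its \emph{boundary} $\partial H$ is the set of vertices of $H$ that carry a marked point or lie on an edge outside $H$. For $n\ge3$, we call a nonempty subgraph \emph{dense} if
\begin{equation}\label{eq:dense}
|\partial H|\ <\ 2+\frac{n-2}{g}\,b_1(H).
\end{equation}
Thus $H$ is dense when $(b_1(H),|\partial H|)$ lies below the line through $(0,2)$ and $(g,n)$. These two points correspond to a single edge and to the whole graph.

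Let $\Dden$ be the union of $\Dbr$ and the locus of curves with a dense subgraph. For $g\ge2$ and any $n$, let $\Dcut$ be the union of $\Dbm$ and the locus of curves with a subgraph $H$ such that
\begin{equation}\label{eq:cut}
|\partial H|\le2\quad\text{and}\quad 1\le b_1(H)\le h_0,
\qquad
h_0=\begin{cases}g-2&\text{if }n\le1,\\ g-1&\text{if }n\ge2.\end{cases}
\end{equation}
The bound $h_0$ serves to exclude trivial cuts. For $n=0$, the complement of $\Dcut$ consists exactly of the simple $3$-connected graphs with zero weights; see Remark~\ref{rem:3conn}.

\begin{theorem}\label{thm:main}
Each of the following is a contractible subcomplex of $\Dgn$.
\begin{enumerate}
\item The locus $\Dden$, for $g\ge1$ and $n\ge3$.
\item The locus $\Dcut$, for $g\ge2$ and $n\ge0$.
\end{enumerate}
\end{theorem}

\noindent Whenever these loci are defined, we have
\[
\Dbr\subset\Dbm\subset\Dcut\subset\Dden .
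\]
The last one contains every curve that has a cycle with fewer than $2+(n-2)/g$ edges. The results of \cite{CGP} and \cite{ACP} treat cycles with one and two edges.

The closest earlier results to part (2) concern $n=0$. In that case, rational acyclicity of $\Dcut$ is equivalent to the even case of Willwacher's theorem on the triconnected graph complex \cite{Willwacher}, which builds on \cite{CGV}. Br\"uck \cite{Brueck} analyzes the corresponding locus in the simplicial completion of Outer space, and his equivariant results come very close to the case $n=0$ of part (2). He names marked points and larger cuts as two directions left open. We know of no earlier version of part (1), even for rational homology.

\medskip

{\bf The critical case.} Suppose $n=g(k-2)+2$ for an integer $k\ge3$. Then cycles with $k$ edges give equality in \eqref{eq:dense}, and adding them destroys contractibility. A \emph{$k$-gonal $2$-tree} is a graph built from a $k$-gon by repeatedly gluing a new $k$-gon along one existing edge.

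\begin{theorem}\label{thm:critical}
Let $g\ge1$, $k\ge3$, and $n=g(k-2)+2$. The union of $\Dden$ and the locus of curves having a cycle with $k$ edges is homotopy equivalent to a wedge of
\[
\frac{n!}{2\cdot g!}\,(n+g-1)^{g-2}
\]
spheres of dimension $n+2g-3$. As a representation of $S_n$, its reduced rational homology is
\[
\bigoplus_T\ \Ind_{\Aut(T)}^{S_n}\bigl(\sgn_{\mathrm{edges}}\otimes\sgn_{\mathrm{polygons}}\bigr).
\]
Here $T$ runs over the isomorphism classes of $k$-gonal $2$-trees with $g$ polygons, and $\Aut(T)$ embeds in $S_n$ by its action on vertices.
\end{theorem}

\noindent For $g=1$, this locus is all of $\Delta_{1,n}$, and the statement is \cite[Theorem~1.2]{CGP}. We prove sharpness of \eqref{eq:dense} only when $g$ divides $n-2$, and we do not claim that $\Dden$ is maximal among all contractible subcomplexes.

\medskip

{\bf The remaining cells.} For large $n$, the proportion of the top-dimensional cells of $\Dgn\sm\Dbm$ that also avoid $\Dden$ is exponentially small in $g$.

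\begin{proposition}\label{prop:size}
Fix $g\ge2$. Among the top-dimensional cells of $\Dgn$ outside $\Dbm$, let $\rho_{g,n}$ be the proportion lying outside $\Dden$. Then
\[
\limsup_{n\to\infty}\rho_{g,n}\le(1-e^{-3})^{3g-3}<0.86^{\,g-1}.
\]
\end{proposition}

\medskip

{\bf Marked graph complexes.} Let $G^{(g,n)}$ be the marked graph complex of \cite[\S2.4]{CGP}. It is spanned over $\Q$ by oriented stable $n$-marked graphs of genus $g$ with zero weights. A graph $G$ has degree $|E(G)|-2g$, and the differential contracts edges.

\begin{corollary}\label{cor:complex}
Let $X$ be either locus in Theorem~\ref{thm:main}, and let $G^{(g,n)}_X$ be the quotient of $G^{(g,n)}$ by the span of the graphs in $X$. The quotient map is a quasi-isomorphism, and
\[
H_i\bigl(G^{(g,n)}_X\bigr)\cong\Gr^W_{6g-6+2n}H^{4g-6+2n-i}(\cM_{g,n};\Q).
\]
In particular, for $n\ge3$, every class in marked graph cohomology is represented by a cocycle supported on graphs of girth at least $2+(n-2)/g$.
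\end{corollary}

\medskip

Let us indicate how the proofs go. Given a distinguished subgraph, we separate it from the rest of the graph by inserting edges, which we call collars. The length of a collar ranges over $[0,\infty)$, which has no compactly supported cohomology. This is the mechanism behind the bridge expansions of \cite{CGV,CGP} and the chain homotopy of \cite{Willwacher}. The difficulty here is that dense subgraphs overlap, so that a collar for one may destroy another. We keep track of overlaps with a simplicial resolution, in the manner of Vassiliev \cite{Vassiliev}. We control them with a submodularity argument modeled on the Harder--Narasimhan filtration.

\section{Marked graphs and their subgraphs}

Throughout, $g\ge1$, and $n\ge3$ if $g=1$. Cohomology has integer coefficients unless otherwise indicated.

\subsection{The moduli space}

We follow the conventions of \cite[\S\S2--3]{CGP}. The cells of $\Dgn$ are indexed by the stable weighted $n$-marked graphs $G$ of genus $g$, and the faces of a cell are obtained by contracting edges. If $Y$ is a union of open cells, we write $G\in Y$ when the cell of $G$ lies in $Y$. After barycentric subdivision, $\Dgn$ and its subcomplexes are finite CW complexes.

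A graph is \emph{pure} if all its weights are zero. The graphs that are not pure form a subcomplex $\Dw\subset\Dbr$. The \emph{flags} at a vertex are the half-edges and the marked points there. In a pure graph, stability says that each vertex has at least three flags. If $G$ is pure, then $G/e$ is pure exactly when $e$ is not a loop.

A subgraph is \emph{$2$-connected} if it contains a cycle and cannot be partitioned into two nonempty subgraphs with at most one common vertex. A graph lies outside $\Dbr$ exactly when it is pure and $2$-connected, with its marked points at distinct vertices \cite[\S6]{ACP}. We use the following results.

\begin{theorem}[{\cite[Theorem~1.1]{CGP}, \cite[Theorems~3.1 and~6.1]{ACP}}]\label{thm:known}
The subcomplexes $\Dw$, $\Dbr$, and $\Dbm$ are contractible. The fundamental group of any subcomplex of $\Dgn$ is generated by loops in the union of its cells of dimension at most $1$.
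\end{theorem}

\begin{corollary}\label{cor:simply}
Every subcomplex of $\Dgn$ that contains $\Dbr$ is simply connected.
\end{corollary}

\begin{proof}
Under our assumptions on $(g,n)$, every graph with at most two edges lies in $\Dbr$. Now apply Theorem~\ref{thm:known}.
\end{proof}

\subsection{Boundaries of subgraphs}

Let $G$ be pure. A vertex lies in $\partial H$ exactly when some but not all of its flags belong to $H$; a marked point never belongs to a subgraph. We call $H$ \emph{leafless} if it is nonempty and has at least two half-edges at each of its vertices. For a non-loop edge $e$ of $G$, we write $H/e$ for the subgraph of $G/e$ with edge set $H\sm\{e\}$. If $H$ is leafless, then so is $H/e$.

\begin{lemma}\label{lem:contract}
Let $e$ be a non-loop edge of $G$, and let $H$ be a subgraph.
\begin{enumerate}
\item We have $b_1(H/e)=b_1(H\cup\{e\})\ge b_1(H)$ and $|\partial(H/e)|\le|\partial H|$.
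\item If $e\notin H$ and both endpoints of $e$ lie on $H$, then $|\partial(H/e)|<|\partial H|$.
\item If at most one endpoint of $e$ lies on $H$, then $H\to H/e$ is an isomorphism that identifies the boundaries.
\end{enumerate}
\end{lemma}

\begin{proof}
The statement about $b_1$ is clear. Vertices other than the endpoints of $e$ are unaffected by the contraction. If neither endpoint is in $\partial H$, then the flags at the two endpoints either all belong to $H$ or all lie outside $H$, so the merged vertex is not in $\partial(H/e)$. This proves (1). In (2), two boundary vertices are merged. In (3), an endpoint lying on $H$ is in $\partial H$. It remains in the boundary after contraction, because it acquires flags from the other endpoint.
\end{proof}

\begin{lemma}\label{lem:submod}
Let $H$ and $K$ be subgraphs, and let $t$ be the number of vertices of $\partial H\cap\partial K$ that are not in $\partial(H\cup K)$. Then
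\begin{align*}
|\partial(H\cup K)|+|\partial(H\cap K)|&\le|\partial H|+|\partial K|-t,\\
b_1(H\cup K)+b_1(H\cap K)&\ge b_1(H)+b_1(K).
\end{align*}
\end{lemma}

\begin{proof}
We check the first inequality one vertex at a time. A vertex of $\partial H\cap\partial K$ contributes $2$ to $|\partial H|+|\partial K|$. It contributes at most $2$ to the left side, and at most $1$ if it is counted by $t$. At any other vertex, the sets of flags belonging to $H$ and to $K$ are nested, so the contributions to the two sides agree.

For the second inequality, the cycle spaces of $H$ and $K$ lie in that of $H\cup K$ and intersect in that of $H\cap K$.
\end{proof}

\section{A contractibility criterion}

In this section we give a criterion that computes the cohomology of a pair of subcomplexes from a supply of distinguished subgraphs. Unlike the criterion of \cite[\S4]{CGP}, it does not ask for a canonical expansion of each graph.

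\subsection{Corners and collars}

Let $G$ be pure, and let $S$ be a nonempty set of leafless subgraphs. An edge is \emph{frozen} if it belongs to some member of $S$. On the half-edges of frozen edges, consider the equivalence relation generated by lying at the same vertex and in a common member of $S$. Its classes are the \emph{corners} of $(G,S)$. A corner consists of at least two half-edges, all at one vertex.

\begin{definition}
Let $c$ be a corner at $v$, and let $c'$ be the set of the other flags at $v$. There are three possibilities.
\begin{enumerate}
\item The set $c'$ is empty or is one marked point. We then call $c$ \emph{closed}.
\item The set $c'$ is one half-edge. We call the edge containing it the \emph{collar} of $c$. This edge is neither frozen nor a loop.
\item The set $c'$ has at least two elements. We may then \emph{insert a collar} at $c$, by splitting $v$ into two vertices that carry $c$ and $c'$ and are joined by a new edge.
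\end{enumerate}
We say that $S$ \emph{fills} $G$ if every corner is closed.
\end{definition}

Inserting a collar produces a stable pure graph. We regard $S$ as a set of subgraphs of the new graph, with the same edge sets. Each member contains at most one endpoint of the new edge, because its half-edges at $v$ lie in a single corner.

\begin{example}
Let $G$ consist of two triangles with a common edge, with all four vertices marked. The set of both triangles fills $G$. If $S$ consists of one triangle, then collars can be inserted at both ends of the common edge. Doing so turns the other triangle into a pentagon.
\end{example}

Call a set of subgraphs \emph{linked} if it can be ordered so that each member after the first shares an edge with an earlier one. By the definition of corners, the members of $S$ that meet a given corner form a linked set.

\begin{lemma}\label{lem:collars}
Let $(G,S)$ be as above.
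\begin{enumerate}
\item Let $e$ be a non-loop edge such that no member of $S$ contains both endpoints. Then $(G/e,S)$ has the same corners as $(G,S)$, and every collar other than $e$ remains a collar. If $e$ is a collar, then no new collars appear, and $G$ is recovered from $G/e$ by inserting a collar.
\item Inserting collars for as long as possible leads to a pair that does not depend on the order of insertion. We call it the \emph{saturation} of $(G,S)$.
\item If $S$ fills $G$, then every edge is frozen, the marked points lie at distinct vertices, and $S$ is linked.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The members of $S$ map isomorphically to $G/e$, so the corners are unchanged. The edge $e$ is not frozen, so it is not incident to the vertex of a corner whose collar is a different edge. Now let $e$ be the collar of $c$. The merged vertex carries $c$ and at least two further flags. Hence no corner there has a collar, and inserting a collar at $c$ returns $G$.

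(2) The corners at a vertex are disjoint. So the partitions $\{c,c'\}$ with $|c'|\ge2$ are pairwise compatible, and they are the partitions induced by the edges of a unique stable tree. In any order, the insertions replace the vertex by this tree.

(3) At a vertex of a frozen edge, all half-edges lie in one corner and there is at most one marked point. All three claims follow because $G$ is connected.
\end{proof}

\subsection{The criterion}

Let $\Dw\subset X'\subset X$ be subcomplexes of $\Dgn$, and put $Y=X\sm X'$.

\begin{definition}\label{def:system}
A \emph{system of subgraphs} on $Y$ assigns to each $G\in Y$ a nonempty set $L(G)$ of leafless subgraphs, compatibly with isomorphisms, subject to two conditions.
\begin{itemize}
\item[(A)] Suppose $G,G/e\in Y$ and $H\in L(G)$. Then $H/e\in L(G/e)$. If $e\notin H$, then at most one endpoint of $e$ lies on $H$.
\item[(B)] Suppose $G\in Y$ and $\emptyset\ne S\subset L(G)$. Contracting a collar of $(G,S)$ gives a graph in $Y$. Inserting a collar gives a graph $G'\in Y$ with $S\subset L(G')$.
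\end{itemize}
A \emph{filling pair} is a pair $(G,S)$ with $G\in Y$ and $\emptyset\neq S\subset L(G)$ such that $S$ fills $G$.
\end{definition}

\begin{proposition}\label{prop:criterion}
Let $L$ be a system of subgraphs on $Y$. If there are no filling pairs, then $H^*(X,X')=0$.

More generally, suppose that every filling pair satisfies $\Aut(G)=1$ and $|E(G)|+|S|-2=d$, for a fixed $d$. Then $H^*(X,X')$ is free and concentrated in degree $d$, and its rank is the number of isomorphism classes of filling pairs.
\end{proposition}

\begin{proof}
Let $CY\cong Y\times\R_{>0}$ be the space of tropical curves of any positive volume whose underlying graph is in $Y$. Then
\[
H^i(X,X')\cong H_c^i(Y)\cong H_c^{i+1}(CY).
\]
We use compactly supported sheaf cohomology of locally compact Hausdorff spaces \cite[Chapter~III]{Iversen}.

\smallskip
{\bf Step 1: a resolution of $CY$.} For $G\in Y$, let $\sigma(G)\subset\R_{\ge0}^{E(G)}$ be the preimage of $CY$. It consists of the length functions for which contracting the edges of length zero gives a graph in $Y$. Let $P(G)$ be the closed simplex with vertex set $L(G)$, and let $P_S$ be its face spanned by $S\subset L(G)$.

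A morphism $\phi\colon G\to G'$ between graphs in $Y$ is a composite of single edge contractions and an isomorphism. The intermediate graphs lie in $Y$, since $X$ and $X'$ are subcomplexes. So by (A), $\phi$ induces a simplicial map $\phi_*\colon P(G)\to P(G')$, functorially. It also induces the extension by zero $\phi^*\colon\sigma(G')\to\sigma(G)$. Taking one $G$ from each isomorphism class, define
\[
\widetilde R=\coprod_{G\in Y}\sigma(G)\times P(G),
\qquad
R=\widetilde R\,\big/\,\bigl((G,\phi^*\ell,p)\sim(G',\ell,\phi_*p)\bigr).
\]
Each point of $R$ has a \emph{reduced} representative, in which all lengths are positive, and it is unique up to isomorphism. Hence two points $(G_j,\ell_j,p_j)$, $j=1,2$, are equivalent exactly when there are morphisms $\phi_j\colon G_j\to G'$ and $\ell\in\sigma(G')$ with $\ell_j=\phi_j^*\ell$ and $\phi_{1*}p_1=\phi_{2*}p_2$. There are finitely many pairs of morphisms, so the equivalence relation is closed.

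The map $\widetilde R\to CY$ is proper. Over a compact subset of $CY$, the space $R$ is therefore the quotient of a compact Hausdorff space by a closed equivalence relation. It follows that $R$ is locally compact Hausdorff, and that $\widetilde R\to R$ and $R\to CY$ are proper. The fiber of $R\to CY$ over a curve $(G,\ell)$ is $P(G)/\Aut(G,\ell)$, which contracts to the barycenter. By proper base change,
\[
H_c^*(CY)\cong H_c^*(R).
\]

\smallskip
{\bf Step 2: a filtration of $R$.} For $\emptyset\ne S\subset L(G)$, let $a$ be the number of frozen edges and $b$ the number of edges that are not collars. Put
\[
\nu(G,S)=(a+|S|,\ b),
\]
and order these pairs lexicographically. Define $\nu$ on $R$ by taking the reduced representative $(G,\ell,p)$ and letting $S$ be the support of $p$.

Consider any point $(\ell,p)\in\sigma(G)\times P_S$. We claim that its image in $R$ has $\nu\le\nu(G,S)$, with equality exactly on
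\[
Q(G,S)=\R_{\ge0}^{\{\text{collars}\}}\times\R_{>0}^{\{\text{other edges}\}}\times P_S^\circ ,
\]
where $P_S^\circ$ is the relative interior. Note that $Q(G,S)\subset\sigma(G)\times P_S$, by repeated use of (B), (A), and Lemma~\ref{lem:collars}(1). If $p\notin P_S^\circ$, or if a frozen edge has length zero, then $a+|S|$ drops on passing to the reduced representative. Otherwise $a+|S|$ is unchanged, and by (A), Lemma~\ref{lem:collars}(1) applies to each edge contracted. That lemma shows that $b$ is unchanged if only collars are contracted, and drops otherwise. This proves the claim.

Since $\widetilde R\to R$ is closed, the claim shows that the sublevel sets of $\nu$ form a finite filtration of $R$ by closed subsets. Let $R_\alpha$ be the stratum on which $\nu=\alpha$. There is a continuous map
\begin{equation}\label{eq:stratum}
\coprod_{(G,S)}Q(G,S)/\Aut(G,S)\longrightarrow R_\alpha,
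\end{equation}
where $(G,S)$ runs over the isomorphism classes of saturated pairs with $\nu(G,S)=\alpha$. By (B) and Lemma~\ref{lem:collars}, this map is a bijection. Its inverse takes a reduced representative, saturates it, and gives the inserted collars length zero. By the claim, each $Q(G,S)$ is closed in the preimage of $R_\alpha$ in $\widetilde R$. So \eqref{eq:stratum} is proper, and hence a homeomorphism.

\smallskip
{\bf Step 3: the strata.} Suppose a saturated pair $(G,S)$ has a collar. Let $Q_0\subset Q(G,S)$ be the subset on which some collar has length zero. Adding $t$ to the length of every collar gives an equivariant homeomorphism $Q_0\times[0,\infty)\cong Q(G,S)$. Thus $Q(G,S)/\Aut(G,S)$ is a product with $[0,\infty)$, and its compactly supported cohomology vanishes.

A saturated pair without collars is the same thing as a filling pair. By hypothesis, it contributes an open cell of dimension $|E(G)|+|S|-1=d+1$. The proposition now follows from the long exact sequences of the filtration.
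\end{proof}

\begin{remark}\label{rem:equivariant}
If $X$, $X'$, and $L$ are invariant under $S_n$, then so is the construction above. In that case, $H^d(X,X';\Q)$ is isomorphic as a representation to the sum of the orientation lines $\det\Q^{E(G)}\otimes\det\Q^S$ of the filling pairs.
\end{remark}

As a first application, we obtain a relative form of the bridge theorem of \cite{CGP}.

\begin{lemma}\label{lem:bridges}
Let $X\supset\Dw$ be a subcomplex. Suppose that $G/e\in X$ implies $G\in X$ whenever $e$ is a bridge of a pure graph $G$. Then $H^*(X\cup\Dbr,X)=0$.
\end{lemma}

\begin{proof}
By a \emph{block} we mean a maximal $2$-connected subgraph. The blocks partition the edges that are not bridges, and every cycle lies in a block. If $N$ is a block and $e$ is not a loop, then $N/e$ is a nonempty union of blocks of $G/e$. So $X$, together with the pure graphs in $\Dbr$ having at least $j$ blocks, is a subcomplex. It suffices to apply Proposition~\ref{prop:criterion} to the locus $Y$ of graphs in $\Dbr\sm X$ with exactly $j$ blocks.

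Let $L(G)$ be the set of blocks. Condition (A) holds because the number of blocks is constant on $Y$, and an edge joining two distinct vertices of a block belongs to that block. A corner consists of the half-edges of one block at one vertex. No cycle contains both an edge of this block and an edge outside it, so all collars, existing or inserted, are bridges. Contracting or inserting a bridge preserves the blocks, membership in $\Dbr$, and membership in $X$. This gives (B). Finally, if $S$ fills $G$, then by Lemma~\ref{lem:collars}(3), $G$ is a single block with its marked points at distinct vertices. Such a graph is not in $\Dbr$.
\end{proof}

\section{Contractible subcomplexes of $\Dgn$}

\subsection{Dense subgraphs}\label{sec:dense}

Assume $n\ge3$, and put $\lambda=(n-2)/g$. For a pure graph $G$, define
\[
f(H)=|\partial H|-\lambda\,b_1(H),\qquad \mu(G)=\min_{H\ne\emptyset}f(H).
\]
Then $G$ has a dense subgraph exactly when $\mu(G)<2$. A single non-loop edge has $f=2$. The whole graph has $f\le2$, with equality when the marked points lie at distinct vertices. In particular, $\mu\le2$.

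By Lemma~\ref{lem:contract}(1), we have $f(H/e)\le f(H)$ for every non-loop edge $e$. The only nonempty $H$ with $H/e$ empty is $\{e\}$, for which $f=2$. Therefore
\begin{equation}\label{eq:mono}
\mu(G/e)\le\mu(G).
\end{equation}

Call a nonempty subgraph \emph{extremal} if $f(H)=\mu(G)$. In the notation of Lemma~\ref{lem:submod},
\begin{equation}\label{eq:submod}
f(H\cup K)+f(H\cap K)\le f(H)+f(K)-t.
\end{equation}
If $H$ and $K$ are extremal and share an edge, then both terms on the left are at least $\mu(G)$, so $H\cup K$ is extremal. Hence \emph{the union of a linked set of extremal subgraphs is extremal}.

The next lemma is the key point of the proof.

\begin{lemma}\label{lem:key}
Let $S$ be a nonempty set of leafless extremal subgraphs of a pure graph $G$. Inserting or contracting a collar of $(G,S)$ does not change $\mu$, and the members of $S$ remain extremal.
\end{lemma}

\begin{proof}
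Write $\mu=\mu(G)$. Inserting a collar does not change $f$ on the members of $S$, by Lemma~\ref{lem:contract}(3). Together with \eqref{eq:mono}, this settles the case of insertion.

Now let $e$ be the collar of a corner $c$ at a vertex $u$. The flags at $u$ are the elements of $c$ and one half of $e$. Let $U$ be the union of the members of $S$ that meet $c$. These form a linked set, so $U$ is extremal. It contains $c$ and does not contain $e$.

It suffices to show that $f(K/e)\ge\mu$ for every nonempty $K\subset E(G)\sm\{e\}$. Put $H=K\cup\{e\}$, so that $b_1(K/e)=b_1(H)$. There are three cases.

If $K$ contains no half-edge of $c$, then $f(K/e)=f(K)\ge\mu$ by Lemma~\ref{lem:contract}(3).

If $K$ contains all of $c$, then $u\notin\partial H$. The merged vertex lies in $\partial(K/e)$ exactly when the other endpoint of $e$ lies in $\partial H$. So $f(K/e)=f(H)\ge\mu$.

Otherwise, $K$ contains some but not all of $c$. Then $H\cap U\ne\emptyset$, and $u$ lies in $\partial H\cap\partial U$ but not in $\partial(H\cup U)$. Applying \eqref{eq:submod} to $H$ and $U$ gives
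\[
2\mu\le f(H)+\mu-1,
\]
so $f(H)\ge\mu+1$. The merged vertex lies in $\partial(K/e)$, and it replaces at most two vertices of $\partial H$. Hence $f(K/e)\ge f(H)-1\ge\mu$.
\end{proof}

Let $D$ be the union of $\Dw$ and the locus of pure graphs with $\mu<2$. It is a subcomplex by \eqref{eq:mono}, and so is $\Dden=D\cup\Dbr$.

\begin{proposition}\label{prop:D}
The subcomplex $D$ has vanishing reduced cohomology, and it satisfies the hypothesis of Lemma~\ref{lem:bridges}.
\end{proposition}

\begin{proof}
By \eqref{eq:mono}, the loci $\Dw\cup\{\mu\le s\}$, for $s<2$, form a finite filtration of $D$ by subcomplexes, starting from the contractible subcomplex $\Dw$. Fix $s<2$, let $Y$ be the locus of pure graphs with $\mu=s$, and let $L(G)$ be the set of leafless extremal subgraphs. We show that $L$ is a system without filling pairs.

First, $L(G)$ is nonempty. Take an extremal $H$ with the fewest edges, and suppose it has a leaf $v$, on the edge $e$. Then $H\ne\{e\}$, because $s<2$. Deleting $e$ from $H$ preserves $b_1$, removes $v$ from the boundary, and adds at most one boundary vertex. The result is a smaller extremal subgraph, which is a contradiction.

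For (A), let $G,G/e\in Y$ and $H\in L(G)$. Then $s\le f(H/e)\le f(H)=s$. So $H/e\in L(G/e)$, and the situation of Lemma~\ref{lem:contract}(2) cannot occur. Condition (B) is Lemma~\ref{lem:key}.

Suppose $S\subset L(G)$ fills $G$. By Lemma~\ref{lem:collars}(3), $E(G)$ is the union of a linked set of extremal subgraphs, so $f(E(G))=s<2$. But the marked points lie at distinct vertices, so $f(E(G))=n-\lambda g=2$. Thus there are no filling pairs, and Proposition~\ref{prop:criterion} gives the first claim.

For the second claim, let $e$ be a bridge of a pure graph $G$, and let $K\subset E(G)\sm\{e\}$ be nonempty with $f(K/e)<2$. If $K$ contains at most one endpoint of $e$, then $f(K)<2$ by Lemma~\ref{lem:contract}(3). Otherwise, the parts $K_1$ and $K_2$ of $K$ on the two sides of $e$ are nonempty, and
\[
f(K_1)+f(K_2)\le f(K/e)+2<4.
\]
In both cases $\mu(G)<2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
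By Proposition~\ref{prop:D} and Lemma~\ref{lem:bridges}, the finite complex $\Dden$ has vanishing reduced integral cohomology, and hence vanishing reduced homology. It is simply connected by Corollary~\ref{cor:simply}. So it is contractible, by the theorems of Hurewicz and Whitehead.
\end{proof}

\subsection{Two-vertex cuts}

Now let $g\ge2$ and $n\ge0$, with $h_0$ as in \eqref{eq:cut}. A \emph{bead} is a $2$-connected subgraph with exactly two boundary vertices and genus at most $h_0$. We will use repeatedly that a proper subgraph of a graph without bridges has strictly smaller genus.

\begin{lemma}\label{lem:beads}
Let $G\notin\Dbr$, and let $H$ be a nonempty subgraph.
\begin{enumerate}
\item If $b_1(H)\le h_0+1$, then $|\partial H|\ge2$.
\item If $|\partial H|\le2$ and $b_1(H)=0$, then $H$ is a single edge.
\item If $H$ satisfies \eqref{eq:cut}, then $H$ contains a bead.
\item Suppose the beads $N$ and $N'$ share an edge, and neither contains the other. Then $\partial(N\sm N')=\partial N'$ and $\partial(N\cup N')\subset\partial N\cap\partial N'$.
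\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $|\partial H|\le1$, then $H=E(G)$, since $G$ is $2$-connected. Then $n\le1$, so $b_1(H)=g=h_0+2$.

(2) By stability, every vertex with at most two half-edges in $H$ lies in $\partial H$. A forest with at least two edges has at least three such vertices.

(3) Let $N\subset H$ be minimal among the subgraphs satisfying \eqref{eq:cut}. Suppose $N$ is partitioned into nonempty subgraphs $N_1$ and $N_2$ with at most one common vertex. Then $|\partial N_1|+|\partial N_2|\le|\partial N|+2\le4$. By (1), each has two boundary vertices. One of them contains a cycle, contradicting minimality. So $N$ is $2$-connected, and it is a bead by (1).

(4) Put $K=N\cap N'$. Since $N$ is $2$-connected, at least two vertices lie on both $K$ and $N\sm K$. All such vertices belong to $\partial N'$, so they form exactly $\partial N'$. In particular $\partial N'$ lies on $K$, and by symmetry so does $\partial N$. A vertex of $\partial(N\sm K)$ lies on $K$ or in $\partial N$, and hence on $K$ in either case. This proves the first assertion. A vertex of $\partial(N\cup N')$ lies in $\partial N$ or $\partial N'$. It therefore lies on $K$, and so in both boundaries.
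\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
If $h_0=0$, then $\Dcut=\Dbm$, so assume $h_0\ge1$. For $1\le h\le h_0$, let $Z_h$ be the union of $\Dbr$ and the locus of graphs with a bead of genus at most $h$. A bead of genus $1$ is a pair of parallel edges, so $Z_1=\Dbm$. By Lemma~\ref{lem:beads}(3), $Z_{h_0}=\Dcut$.

Let $N$ be a bead of $G$, and suppose $G/e\notin\Dbr$. If $e\notin N$ had both endpoints on $N$, then $N/e$ would have at most one boundary vertex and genus at most $h_0+1$, contradicting Lemma~\ref{lem:beads}(1). Therefore $N/e$ has the same genus as $N$ and at most two boundary vertices. By Lemma~\ref{lem:beads}(3), it contains a bead. So $Z_h$ is a subcomplex.

Fix $2\le h\le h_0$. Put $Y=Z_h\sm Z_{h-1}$, and let $L(G)$ be the set of beads of genus $h$. By Theorem~\ref{thm:known}, Corollary~\ref{cor:simply}, and Proposition~\ref{prop:criterion}, it suffices to show that $L$ is a system without filling pairs. Graphs in $Y$ are simple. For $N\in L(G)$, parts (2) and (3) of Lemma~\ref{lem:beads} give the following.
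\begin{itemize}
\item[$(*)$] A nonempty proper subgraph of $N$ with at most two boundary vertices is a single edge.
\end{itemize}

\smallskip
{\bf Filling pairs.} Suppose distinct $N,N'\in L(G)$ share an edge. They have the same genus, so neither contains the other. By Lemma~\ref{lem:beads}(4) and $(*)$, $N\sm N'$ is a single edge with endpoints $\partial N'$, and $N'\sm N$ is a single edge with endpoints $\partial N$. Since $G$ is simple, $\partial N\ne\partial N'$. Then $N\cup N'$ has genus $h+1$ and at most one boundary vertex, contradicting Lemma~\ref{lem:beads}(1). So distinct members of $L(G)$ share no edges. Since $h<g$, Lemma~\ref{lem:collars}(3) shows that there are no filling pairs.

\smallskip
{\bf Condition (A).} Let $G,G/e\in Y$ and $N\in L(G)$. We saw above that if $e\notin N$, then at most one endpoint of $e$ lies on $N$. We also saw that $N/e$ has genus $h$ and contains a bead. This bead has genus $h$, because $G/e\notin Z_{h-1}$. As $N/e$ has no bridges, the bead is all of $N/e$.

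\smallskip
{\bf Condition (B).} After a collar is inserted, the members of $S$ are still beads, by Lemma~\ref{lem:contract}(3). The new graph is not in the subcomplex $Z_{h-1}$, because it contracts to $G$.

Now let $e=uu'$ be the collar of a corner at $u$. The corner consists of the half-edges at $u$ of a single $N\in S$. Write $\partial N=\{u,v\}$. The vertex $u'$ does not lie on $N$. Otherwise $u'=v$ and $\partial(N\cup\{e\})\subset\{v\}$, contradicting Lemma~\ref{lem:beads}(1). So $N$ is also a bead of $G/e$.

We check that $G/e\notin\Dbr$. It has no loops, since $G$ is simple. Its marked points lie at distinct vertices, since $u$ is unmarked. Only the merged vertex could be a cut vertex, so we must show that $G-\{u,u'\}$ is connected. Each vertex of this graph not on $N$ has a path to $N$ in the connected graph $G-u'$. Such a path first meets $N$ at $v$, because $e$ is the only edge at $u$ outside $N$. Since $N-u$ is connected, so is $G-\{u,u'\}$.

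Finally, suppose $G/e$ has a bead $N'$ of genus less than $h$. Regarded as a set of edges of $G$, it meets both $u$ and $u'$, since otherwise it would be a bead of $G$ by Lemma~\ref{lem:contract}(3). So $N'$ shares an edge with $N$ and is not contained in $N$. It does not contain $N$, because its genus is smaller. By Lemma~\ref{lem:beads}(4), $N\sm N'$ has two boundary vertices in $G/e$, and hence also in $G$, by Lemma~\ref{lem:contract}(3). By $(*)$, it is a single edge. Therefore
\[
b_1(N')>b_1(N\cap N')=h-1,
\]
which is a contradiction. Thus $G/e\in Y$, and (B) holds.
\end{proof}

\begin{remark}\label{rem:3conn}
Let $n=0$ and $G\notin\Dbm$. If $H$ satisfies \eqref{eq:cut}, then $H$ and its complement each have at least two edges. As $G$ is simple, each has a vertex outside $\partial H$, so $\partial H$ separates $G$. Conversely, a separating pair of vertices divides $G$ into two connected subgraphs with that pair as boundary, neither of which is a single edge. Both have positive genus by Lemma~\ref{lem:beads}(2), and their genera add up to $g-1$. So $G\notin\Dcut$ exactly when $G$ is $3$-connected.
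\end{remark}

\section{Calculations on $\Dgn$}

\subsection{The critical case}

We keep the notation of \S\ref{sec:dense}.

\begin{proof}[Proof of Theorem~\ref{thm:critical}]
Here $\lambda=k-2$. By stability, every vertex of a cycle in a pure graph is a boundary vertex, so a cycle with $j$ edges has $f=j-k+2$. Thus $D$ contains all graphs that have a cycle with fewer than $k$ edges. Let $X$ be the union of $D$ and the locus of graphs with a $k$-cycle. Then $X$ is a subcomplex, and the locus in the theorem is $X\cup\Dbr$. Contracting a bridge does not change the cycles of a graph, so $X$ satisfies the hypothesis of Lemma~\ref{lem:bridges}, as $D$ does. With Proposition~\ref{prop:D}, this gives
\[
\widetilde H^*(X\cup\Dbr)\cong H^*(X,D).
\]

For $G\in Y=X\sm D$, we have $\mu(G)=2$. Let $L(G)$ be the set of $k$-cycles; these are extremal. Contracting an edge of a $k$-cycle, or any other edge joining two of its vertices, creates a shorter cycle. This proves (A), and (B) follows from Lemma~\ref{lem:key}.

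We now determine the filling pairs. Suppose $S$ fills $G$. By Lemma~\ref{lem:collars}(3), we may order $S$ so that each cycle after the first shares an edge with an earlier one. Each such cycle is either contained in the union of its predecessors, or it raises the genus of that union and adds at most $k-2$ vertices. Hence
\[
n\le|V(G)|\le k+(g-1)(k-2)=n.
\]
So equality holds throughout. Every vertex is marked, and exactly $g-1$ of the later cycles enlarge the union, each by $k-2$ vertices. Each of these is therefore glued along a single edge. Thus $G$ is a $k$-gonal $2$-tree with $g$ polygons.

Such a graph is simple, and its only $k$-cycles are its $g$ polygons. Indeed, let $A$ be the path of $k-1$ edges added last. A cycle that uses an edge of $A$ contains all of $A$, and the claim follows by induction. So $S=L(G)$ and $|S|=g$.

Conversely, let $G$ be a $k$-gonal $2$-tree with $g$ polygons and one marked point at each vertex. By induction on $g$, the half-edges at each vertex form one corner, so the polygons fill $G$. To see that $G\in Y$, we check by induction that
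\[
|V(H)|-(k-2)\,b_1(H)\ge2
\]
for all nonempty $H$. This is clear for $g=1$ and for $H\subset A$. Otherwise, $b_1(H)\le b_1(H\sm A)+1$, with equality only if $A\subset H$. In that case $H$ has at least $k-2$ more vertices than $H\sm A$, so the inequality for $H\sm A$ implies the one for $H$.

The filling pairs therefore correspond to the $k$-gonal $2$-trees on the vertex set $\{1,\dots,n\}$. As marked graphs, they have no nontrivial automorphisms. They have $m=n+g-1=g(k-1)+1$ edges, so Proposition~\ref{prop:criterion} applies with $d=m+g-2=n+2g-3$. A simply connected finite complex whose reduced cohomology is free and concentrated in one degree is homotopy equivalent to a wedge of spheres. Remark~\ref{rem:equivariant} gives the representation, since rational representations of $S_n$ are self-dual.

It remains to find the number $t_g$ of these labeled $2$-trees. This is a standard enumeration; see \cite{LLL}. A $2$-tree rooted at an oriented edge consists of a set of polygons on the root, each carrying a rooted $2$-tree on each of its other $k-1$ edges. Here we allow the bare edge as a $2$-tree with no polygons. So the series $B(x)=\sum_{g\ge0}(2m\,t_g/n!)\,x^g$, in which $m$ and $n$ depend on $g$, satisfies $B=\exp(xB^{k-1})$. Lagrange inversion gives $2m\,t_g/n!=m^{g-1}/g!$, as required.
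\end{proof}

\subsection{Counting cells}

\begin{proof}[Proof of Proposition~\ref{prop:size}]
A top-dimensional cell outside $\Dbr$ is obtained from a $2$-connected trivalent graph $G_0$ of genus $g$ by subdividing its $3g-3$ edges with the $n$ marked points. There are finitely many such $G_0$, so it suffices to treat one at a time. Let $a_j$ be the number of marked points on the $j$th edge. Each vector $(a_j)$ with sum $n$ arises from exactly $n!$ placements. As $n\to\infty$, all but a vanishing proportion of the placements have every $a_j\ge2$. These lie outside $\Dbm$ and are permuted freely by $\Aut(G_0)$. So for a random cell, $(a_j/n)$ converges in distribution to a uniform point $(x_j)$ of the standard simplex.

Removing the $j$th subdivided edge leaves a subgraph of genus $g-1$ with $n-a_j+2$ boundary vertices. It is dense unless $a_j\le\lambda+2$. Hence $\limsup_n\rho_{g,n}$ is at most the probability that $x_j\le1/g$ for all $j$. The coordinates of a Dirichlet distribution are negatively associated \cite{JP}, so this probability is at most
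\[
\prod_j\Pr(x_j\le1/g)=\bigl(1-(1-1/g)^{3g-4}\bigr)^{3g-3}.
\]
The proposition follows, since $(1-1/g)^{g-1}\ge e^{-1}$.
\end{proof}

\section{Applications to $\cM_{g,n}$}

\begin{proof}[Proof of Corollary~\ref{cor:complex}]
After a shift in degree by $2g-1$, the complexes $G^{(g,n)}$ and $G^{(g,n)}_X$ are the relative cellular chain complexes of the pairs $(\Dgn,\Dw)$ and $(\Dgn,X)$. These compute relative rational homology \cite[\S3.2]{CGP}. Both $\Dw$ and $X$ are contractible, so the quotient map is a quasi-isomorphism. By \cite[Corollary~1.5]{CGP},
\[
H_i\bigl(G^{(g,n)}\bigr)\cong\Gr^W_{6g-6+2n}H^{4g-6+2n-i}(\cM_{g,n};\Q).
\]
For the last assertion, take $X=\Dden$ and dualize. The dual of $G^{(g,n)}_X$ consists of the cochains supported on graphs outside $\Dden$, and every cycle in such a graph has at least $2+(n-2)/g$ edges.
\end{proof}

\end{document}
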